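\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainresult}{Theorem}
\newtheorem*{quoted}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\setenumerate{label={\normalfont(\roman*)},itemsep=0pt}

\newcommand{\N}{\mathbb{N}}
\newcommand{\dc}[1]{\lceil #1\rceil}
\newcommand{\uc}[1]{\lfloor #1\rfloor}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{Normal arborescences: Jung's criterion and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normal arborescences extend depth-first search trees to infinite digraphs. B\"urger and Melcher proved that they exist whenever the vertices to be covered form a countable union of dispersed sets.

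We prove their existence under a strictly weaker hypothesis, which also covers the criteria of Halin, Diestel and Pitz for normal spanning trees. We then give a Jung-type condition that is necessary and sufficient in a class of digraphs that includes all solid digraphs, all symmetric digraphs and all tournaments. Finally we show that no notion of dispersedness whatsoever characterises, in all digraphs, the vertex sets covered by a normal arborescence with a given root.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Normal spanning trees play the role of depth-first search trees in infinite graphs, and their existence is well understood. By a theorem of Jung~\cite{Jung}, a connected graph has one if and only if its vertex set is a countable union of sets that can each be finitely separated from every ray. Halin~\cite{Halin} showed that it is enough to exclude subdivisions of $K^{\aleph_0}$. Diestel~\cite{DiestelFat} showed that it is enough to exclude a \emph{fat} $TK^{\aleph_0}$, in which every edge is replaced by $\aleph_1$ parallel edges before subdividing. Pitz~\cite[Theorem~4]{PitzQuick} unified these results: in Jung's theorem, `every ray' may be replaced by `every fat $TK^{\aleph_0}$'.

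B\"urger and Melcher~\cite{BM3} introduced the directed counterpart of normal trees. Let $T$ be an \emph{arborescence} in a digraph $D$, that is, a rooted tree with all edges directed away from the root. Write $\uc v$ for the set of vertices $w\ge v$ in its tree-order. A \emph{$T$-path} is a non-trivial directed path with its endvertices, but no other vertex, in $T$. The \emph{normal assistant} of $T$ is the digraph on $V(T)$ whose edges are those of $T$ and all pairs $vw$ of incomparable vertices such that some $T$-path in $D$ leads from $\uc v$ to $\uc w$. If it has no directed cycle, then $T$ is \emph{normal} in~$D$.

A \emph{comb} consists of a directed ray and infinitely many disjoint directed paths, possibly trivial, that start on this ray and otherwise avoid it. These paths end in the \emph{teeth} of the comb. A vertex set is \emph{dispersed} if it does not contain all the teeth of any comb. The existence theorem of B\"urger and Melcher is this:

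\begin{quoted}[{\cite[Theorem~3]{BM3}}]
If $U\subseteq V(D)$ is a countable union of dispersed sets and $r$ can reach every vertex of $U$, then some normal arborescence in $D$ with root $r$ contains~$U$.
\end{quoted}

\noindent They observed that the converse fails for the transitive tournament on $\omega_1$. They also showed that it holds if $D$ is \emph{solid}, which means that $D-X$ has only finitely many strong components whenever $X$ is finite.

Later work has produced a necessary condition. Call a vertex set \emph{end-free} if no end of $D$ lies in its closure (see Section~\ref{sec:tools}). Bowler and Reich~\cite{BR1,BR2} defined normal trees of digraphs whose edges need not be edges of the digraph. They proved that in a strongly connected digraph such a tree containing $U$ exists if and only if $U$ is a countable union of end-free sets, which they call dispersed~\cite[Theorem~1.1]{BR2}. Reich~\cite{Reich} showed that the existence of normal arborescences implies that of normal trees, but not conversely. So neither of the two Jung-type conditions is exact. In this paper we narrow the gap between them, close it for a large class of digraphs, and prove that no condition of this form can close it in general.

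A \emph{closure rule} on $D$ is a map $f$ that assigns a countable vertex set to every finite vertex set. A set $M\subseteq V(D)$ is \emph{$f$-closed} if $f(F)\subseteq M$ for all finite $F\subseteq M$. We call $U\subseteq V(D)$ \emph{shielded} if there is a closure rule $f$ with the following property:
\begin{quote}
for every countable $f$-closed set $M$, every ray $R\subseteq D[M]$ and every $z\in U\setminus M$, some finite subset of $M$ meets all the paths from $R$ to~$z$.
\end{quote}
Our general existence criterion is the following.

\begin{customthm}{\ref{thm:shielded}}
If $U\subseteq V(D)$ is shielded and $r$ can reach every vertex of $U$, then some normal arborescence in $D$ with root $r$ contains~$U$.
\end{customthm}

This has a consequence in the style of Jung's theorem, in which only very special combs are forbidden. A finite vertex set $F$ \emph{drains into} $U$ if for every countable $Y\subseteq V(D)$ there is a vertex $z\in U\setminus Y$ such that each $v\in F$ can reach $z$ in $D-(Y\setminus\{v\})$. We call $U$ \emph{thin} if every comb in $D$ has a finite set of teeth that does not drain into~$U$.

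\begin{customthm}{\ref{thm:thin}}
Every countable union of thin sets is shielded. Hence it lies in a normal arborescence with root $r$, for every $r$ that can reach all its vertices.
\end{customthm}

\noindent Dispersed sets are thin, so this contains the theorem of B\"urger and Melcher. Both steps, from dispersed to thin and from thin to shielded, are strict even after taking countable unions. Applied to symmetric digraphs, Theorem~\ref{thm:thin} gives Pitz's unified criterion, and with it those of Halin and Diestel.

Next we turn to exact conditions. We call $D$ \emph{tame} if for every finite $X\subseteq V(D)$ and every vertex $v$ of $D-X$ at least one of the following holds in $D-X$:
\begin{enumerate}[label=(T\arabic*)]
\item $v$ can reach only countably many strong components;
\item $v$ sends an edge to every strong component it can reach, except perhaps its own.
\end{enumerate}
Countable, solid and symmetric digraphs are tame. So are all tournaments and all transitive digraphs, and more generally all quasi-transitive digraphs. For tame digraphs Jung's theorem holds in both directions:

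\begin{customthm}{\ref{thm:tame}}
Let $D$ be tame and suppose that $r$ can reach every vertex of $U\subseteq V(D)$. Then some normal arborescence with root $r$ contains $U$ if and only if $U$ is a countable union of end-free sets.
\end{customthm}

One would like to have such an equivalence for all digraphs, with a suitable notion in place of `end-free'. Our last result shows that there is none.

\begin{customthm}{\ref{thm:no}}
\leavevmode
\begin{enumerate}
\item There is a strongly connected digraph with vertices $r$ and $z$ that has a normal arborescence with root $r$ missing only $z$, and a normal spanning arborescence with root $z$, but no normal spanning arborescence with root~$r$.
\item The transitive tournament on $\omega_1$ has a spanning subdigraph in which $0$ can reach every vertex and no three vertices are independent, but which has no normal spanning arborescence.
\end{enumerate}
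\end{customthm}

\noindent By (i), the vertex sets that lie in a normal arborescence with root $r$ need not be closed under finite unions. So they cannot be described as the countable unions of `dispersed' sets, however these are defined in terms of $D$ and $r$. By (ii), Theorem~\ref{thm:tame} becomes false if (T1) allows $\aleph_1$ components, and it does not extend from tournaments to digraphs of independence number two. It also follows from (ii) that, unlike for graphs~\cite{PitzHalin}, there is no characterisation by excluded subdigraphs or minors. We do not offer a characterisation of some other form that is valid for all digraphs.

Our construction has $\omega$ steps and works through countable lists of vertices along each branch. This idea is taken from Pitz's algorithms for undirected graphs~\cite{PitzUnified,PitzQuick}. Shielded sets are modelled on the subgraphs of finite adhesion used in~\cite{PitzQuick,PitzHalin} and~\cite{BR2}.

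Section~\ref{sec:tools} fixes our notation. Section~\ref{sec:layouts} contains the construction on which all our positive results rest. We deduce Theorems~\ref{thm:shielded} and~\ref{thm:thin} in Section~\ref{sec:existence} and Theorem~\ref{thm:tame} in Section~\ref{sec:tame}. The examples for Theorem~\ref{thm:no} are in Section~\ref{sec:no}.

\section{Tools and terminology}\label{sec:tools}

\noindent We follow~\cite{DiestelBook} for graphs and~\cite{Jech} for closed unbounded and stationary sets. Digraphs have no loops or parallel edges, but they may contain both $vw$ and $wv$. Paths, walks, cycles and rays in digraphs are directed. We identify strong components with their vertex sets. Finite sets count as countable, and $0\in\N$.

For a vertex $t$ of an arborescence $T$ we write $\dc t$ for the set of vertices $s\le t$. The \emph{height} of $t$ is $|\dc t|-1$, and the vertices of height $n$ form the $n$th \emph{level}. A \emph{rooted ray} of $T$ is a ray in $T$ that starts at the root.

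Ends of digraphs were defined in~\cite{BM1} as follows. A ray is \emph{solid} if, for each finite $X\subseteq V(D)$, one of its tails lies in a strong component of $D-X$. Two solid rays belong to the same \emph{end} $\omega$ if these components agree for all $X$, and we denote them by $C(X,\omega)$. The end $\omega$ lies in the \emph{closure} of $U$ if every $C(X,\omega)$ meets~$U$. An acyclic digraph has no ends, so all its vertex sets are end-free.

We need one property of normal arborescences from~\cite{BM3}.

\begin{lemma}[{\cite[Lemma~3.4]{BM3}}]\label{lem:sep}
Incomparable vertices $v,w$ of a normal arborescence in $D$ lie in distinct strong components of $D-(\dc v\cap\dc w)$.
\end{lemma}

Normality can be checked one vertex at a time:

\begin{lemma}\label{lem:local}
An arborescence $T\subseteq D$ is normal if and only if, for every $t\in T$, its normal assistant $H$ has no cycle that consists of children of~$t$.
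\end{lemma}

\begin{proof}
Only the backward implication needs proof. Let $Q$ be a cycle in $H$, and let $t$ be the greatest vertex of $T$ with $V(Q)\subseteq\uc t$. No edge of $H$ leads from a vertex to a smaller one, so $t\notin Q$. Thus $Q$ is covered by the sets $\uc c$ for the children $c$ of $t$, and it meets at least two of them. An edge of $Q$ from $\uc c$ to $\uc{c'}$ with $c\ne c'$ is not in $T$. It is therefore due to a $T$-path from $\uc c$ to $\uc{c'}$, and so $cc'\in E(H)$. Hence $H$ has a non-trivial closed walk, and thus a cycle, on the children of~$t$.
\end{proof}

Given a closure rule $f$, we write $\cl A$ for the smallest $f$-closed superset of $A$. It is countable if $A$ is, and it is the union of the sets $\cl F$ with $F\subseteq A$ finite. Countably many closure rules can be merged into one by taking their pointwise union. In particular, countable unions of shielded sets are shielded.

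A set $M\subseteq V(D)$ \emph{reflects paths} if, for all finite $X\subseteq M$ and $v,w\in M$ such that $v$ can reach $w$ in $D-X$, it can do so in $D[M]-X$. There is a closure rule all whose closed sets reflect paths: for all such $X,v,w$ in $D$, put the vertices of one $v$--$w$ path in $D-X$ into $f(X\cup\{v,w\})$.

\section{Layouts}\label{sec:layouts}

\noindent In this section we build normal arborescences from the root upwards, reserving for each vertex a set in which its descendants must lie. These sets take the place of the components used in the undirected theory. Unlike components, they depend on choices.

A \emph{region} is a pair $(t,C)$ with $t\in C\subseteq V(D)$ such that $t$ can reach all of $C$ in $D[C]$. A \emph{splitting} of $(t,C)$ is a linearly ordered set of regions $(c,C_c)$ such that
\begin{itemize}
\item the sets $C_c$, its \emph{parts}, partition $C\setminus\{t\}$;
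\item every $c$ is an out-neighbour of $t$;
\item no edge of $D$ leads from a later part to an earlier one.
\end{itemize}
A \emph{layout} with root $r$ consists of an arborescence $T\subseteq D$ with root $r$ and regions $(t,C_t)$ for $t\in T$. We require that $C_r$ is the set of all vertices that $r$ can reach, and that for every $t$ the regions of its children, suitably ordered, form a splitting of $(t,C_t)$. Note that $\uc t\subseteq C_t$.

If we start with $(r,C_r)$ and choose, level by level, a splitting of every region that arises, then we obtain a layout. Indeed, the sets $C_t$ of one level are disjoint and avoid all lower levels, so no vertex is used twice. Also, every normal spanning arborescence is a layout with $C_t=\uc t$: order the children of each vertex by a linear extension of the normal assistant.

\begin{lemma}\label{lem:layout}
Every layout has the following properties.
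\begin{enumerate}
\item A walk that starts and ends in $C_t$ and avoids $\dc t\setminus\{t\}$ stays in $C_t$.
\item $T$ is normal in $D$.
\item For every $z\in C_r\setminus V(T)$ there is a rooted ray $R\subseteq T$ with $z\in\bigcap_{t\in R}C_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on the height. The claim holds for $r$ because no edge leaves $C_r$. Let $c$ be a child of $t$, and consider a walk that starts and ends in $C_c$ and avoids $\dc t$. By induction it stays in $C_t\setminus\{t\}$. There it never passes from a later part to an earlier one, so it stays in~$C_c$.

(ii) Let $c\neq c'$ be children of $t$. A $T$-path from $\uc c$ to $\uc{c'}$ avoids $\dc t$, so by (i) it lies in $C_t\setminus\{t\}$. Hence $C_c$ precedes $C_{c'}$, and Lemma~\ref{lem:local} applies.

(iii) Whenever $z\in C_t$ we have $z\ne t$, and so $z\in C_c$ for some child $c$ of~$t$.
\end{proof}

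We shall use two kinds of splitting. The first heads for a given neighbour, and the second detaches strong components. Given a region $(t,C)$, call a strong component $L$ of $D[C]-t$ \emph{exposed} if $t$ sends an edge to every strong component of $D[C]-t$ that can be reached from $L$ in $D[C]-t$, including $L$ itself.

\begin{lemma}\label{lem:split}
Let $(t,C)$ be a region.
\begin{enumerate}
\item For every out-neighbour $c\in C$ of $t$, some splitting contains the region $(c,C_c)$ in which $C_c$ is the set of all vertices that $c$ can reach in $D[C]-t$.
\item Some splitting has all the exposed components among its parts.
\end{enumerate}
\end{lemma}

\begin{proof}
Well-order the set $N$ of out-neighbours of $t$ in $C$. For $c\in N$, let $C_c$ consist of those $v\in C\setminus\{t\}$ for which $c$ is the least element of $N$ that can reach $v$ in $D[C]-t$. Every vertex of $C\setminus\{t\}$ lies in exactly one $C_c$. If $v\in C_c$, then every $c$--$v$ path in $D[C]-t$ lies in $C_c$, since a smaller element of $N$ that reaches this path also reaches $v$. So $(c,C_c)$ is a region whenever $C_c\ne\emptyset$. If there is an edge from $C_c$ to $C_{c'}$, then $c'\le c$. Hence these regions, taken in reverse order, form a splitting. Thus every region has a splitting, and we obtain (i) by making the given neighbour the least element of~$N$.

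For (ii), let $W$ be the union of the exposed components. Every component that can be reached from an exposed one is exposed, so there is no edge from $W$ to $C\setminus(W\cup\{t\})$. Therefore $(t,C\setminus W)$ is a region, and we take any splitting of it. After its parts we append the exposed components, ordered by a linear extension of their reachability order. Each of them contains an out-neighbour of $t$, with which it forms a region.
\end{proof}

We can now carry out the main construction. It needs no assumption on~$D$.

\begin{lemma}\label{lem:main}
For every closure rule $f$ and every $r\in V(D)$ there is a layout with root $r$ in which every rooted ray $R$ satisfies the following:
\begin{enumerate}
\item every finite subset of $\cl{V(R)}$ is disjoint from $C_t$ for all but finitely many $t\in R$;
\item for infinitely many $t\in R$, every exposed component of the region $(t,C_t)$ equals $C_c$ for some child $c$ of $t$.
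\end{enumerate}
\end{lemma}

\begin{proof}
For every finite non-empty $F\subseteq V(D)$ write $\cl F=\{\,y(F,i)\mid i\in\N\,\}$, allowing repetitions. Enumerate $\N^2$ as $(i_k,j_k)_{k\in\N}$ so that $j_k\le k$ for all~$k$.

We build the layout level by level. Every vertex $t$ of $T$ receives a \emph{phase} $p(t)\in\N$, which does not exceed its height, and a path $P_t\subseteq D[C_t]$ that starts at $t$. Some vertices \emph{open} their phase. The root opens phase~$0$.

If $t$ opens an odd phase, then $P_t$ is trivial. Suppose that $t$ opens phase $2k$. Let $s$ be the vertex of height $j_k$ in $\dc t$, and call $y(\dc s,i_k)$ the \emph{target} of $t$. If the target lies in $C_t$, let $P_t$ be a path in $D[C_t]$ from $t$ to the target. Otherwise let $P_t$ be trivial.

Once $p(t)$ and $P_t$ are defined, we split $(t,C_t)$ as follows.
\begin{itemize}
\item If $P_t$ is trivial, we apply Lemma~\ref{lem:split}(ii). All the children of $t$ open phase $p(t)+1$.
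\item Otherwise we apply Lemma~\ref{lem:split}(i) to the second vertex $c$ of $P_t$. We put $p(c):=p(t)$ and $P_c:=P_t-t$; note that this path lies in $D[C_c]$. All the other children of $t$ open phase $p(t)+1$.
\end{itemize}

Let $R=t_0t_1\dots$ be a rooted ray. Along $R$ the phase grows in steps of at most one, and within a phase the paths $P_t$ get shorter. So every phase occurs on $R$, and it occupies a finite segment of $R$. The odd phases yield~(ii).

The sets $C_{t_n}$ decrease, so for (i) it suffices to show that each $y\in\cl{V(R)}$ is missing from one of them. Choose $i,j$ with $y=y(\dc{t_j},i)$, and $k$ with $(i_k,j_k)=(i,j)$. Let $t_m$ be the first and $t_n$ the last vertex of phase $2k$ on $R$. Then $y$ is the target of $t_m$. We may assume that $y\in C_{t_m}$, in which case $P_{t_n}$ ends in $y$. If $P_{t_n}$ is trivial, then $y=t_n\notin C_{t_{n+1}}$. Otherwise $y\in C_c$ for the second vertex $c$ of $P_{t_n}$. As $c$ has phase $2k$, we have $c\neq t_{n+1}$, and again $y\notin C_{t_{n+1}}$.
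\end{proof}

\section{Shielded sets lie in normal arborescences}\label{sec:existence}

\noindent In this section we prove our two sufficient conditions and compare them with the known ones.

\begin{mainresult}\label{thm:shielded}
If $U\subseteq V(D)$ is shielded and $r$ can reach every vertex of $U$, then some normal arborescence in $D$ with root $r$ contains~$U$.
\end{mainresult}

\begin{proof}
Let $f$ witness that $U$ is shielded, and take the layout from Lemma~\ref{lem:main}. Its arborescence $T$ is normal by Lemma~\ref{lem:layout}(ii). Suppose that $T$ misses some $z\in U$. By Lemma~\ref{lem:layout}(iii) there is a rooted ray $R$ with $z\in C_t$ for all $t\in R$. The set $M:=\cl{V(R)}$ is countable and $f$-closed, and $z\notin M$ by Lemma~\ref{lem:main}(i). So some finite $X\subseteq M$ meets all the paths from $R$ to $z$. Again by Lemma~\ref{lem:main}(i), some $t\in R$ satisfies $C_t\cap X=\emptyset$. But $t$ can reach $z$ in $D[C_t]$, a contradiction.
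\end{proof}

\begin{mainresult}\label{thm:thin}
Every countable union of thin sets is shielded. Hence it lies in a normal arborescence with root $r$, for every $r$ that can reach all its vertices.
\end{mainresult}

\begin{proof}
It suffices to show that every thin set $U$ is shielded. For each finite set $F$ that does not drain into $U$, fix a countable set $Y_F$ witnessing this. Let $f$ be a closure rule whose closed sets reflect paths and which satisfies $Y_F\subseteq f(F)$ for all these~$F$.

Suppose that $M$ is countable and $f$-closed, that $R\subseteq D[M]$ is a ray, and that no finite subset of $M$ meets all the paths from $R$ to some vertex $z\in U\setminus M$. Let $S$ be the set of all $s\in M$ from which there is a path to $z$ that meets $M$ only in~$s$.

Given a finite set $X\subseteq M$, pick a path from $R$ to $z$ in $D-X$. Its last vertex in $M$ belongs to $S$. Since $M$ reflects paths, $D[M]-X$ contains a path from $R$ to $S$, and we may assume that only its first vertex is on $R$. Applying this repeatedly, with $X$ the vertex set of the paths found so far, we obtain a comb with all its teeth in~$S$.

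As $U$ is thin, some finite set $F\subseteq S$ does not drain into $U$. Then $Y_F\subseteq M$. Hence $z\in U\setminus Y_F$, and every $s\in F$ can reach $z$ in $D-(Y_F\setminus\{s\})$. This contradicts the choice of~$Y_F$.
\end{proof}

Each of the two theorems goes beyond the criterion before it:

\begin{proposition}\label{prop:strict}
Every dispersed set is thin. There is a digraph whose vertex set is thin but not a countable union of dispersed sets, and one whose vertex set is shielded but not a countable union of thin sets. In both, some vertex can reach all the others.
\end{proposition}

\begin{proof}
If $U$ is not thin, then there is a comb each of whose teeth drains into $U$. One tooth after another, we extend the comb by a path from this tooth to $U$ that otherwise avoids the countably many vertices used so far. The result is a comb with all its teeth in $U$, so $U$ is not dispersed.

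Both examples start with an uncountable set $A$ and a vertex $r$ that sends an edge to every vertex of $A$. Note that if the vertex set is covered by countably many sets, then one of them contains an uncountable subset of~$A$.

For the first example add, for every sequence $a_0,a_1,\dots$ of distinct elements of $A$, a new ray $v_0v_1\dots$ together with the edge $rv_0$ and all the edges $v_na_n$. Then no infinite subset of $A$ is dispersed. But every vertex other than $r$ can reach only countably many vertices, and so it does not drain into $V(D)$. Hence $V(D)$ is thin.

For the second example add, for every sequence $A_0,A_1,\dots$ of disjoint uncountable subsets of $A$, a new ray $v_0v_1\dots$ together with the edge $rv_0$ and all the edges from $v_i$ to $A_n$ with $i\le n$. This ray is a comb with teeth $v_0,v_1,\dots$, and every finite set of these drains into $\bigcup_nA_n$. So no uncountable subset of $A$ is thin. To see that $V(D)$ is shielded, let $f(F)$ consist of the vertices of the new rays that meet $F$. Let $M$ be $f$-closed, let $R\subseteq D[M]$ be a ray and let $z\notin M$. Then $R-r$ lies on a new ray $v_0v_1\dots$ that is contained in $M$. This new ray can reach $z$ only if $z$ lies in one of its sets $A_n$, and then only through $\{v_0,\dots,v_n\}$. These vertices, if any, and $r$, if it lies on $R$, meet all the paths from $R$ to~$z$.
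\end{proof}

Let us see how Theorem~\ref{thm:thin} contains the undirected criteria. Let $D$ arise from a connected graph $G$ by directing every edge both ways. In a normal spanning arborescence of $D$, an edge of $G$ between incomparable vertices would give a cycle of length two in the normal assistant. So its underlying tree is normal in~$G$.

Now suppose that a comb shows that $U$ is not thin in $D$. Any two of its teeth are joined in $G$ by a path whose interior is non-empty and avoids any prescribed countable set. In $\omega_1$ steps we thus find a fat $TK^{\aleph_0}$ whose branch vertices are the teeth. No finite set $X$ separates it from $U$, because every tooth outside $X$ can reach $U$ in $D-X$. Hence a set that can be finitely separated from every fat $TK^{\aleph_0}$ is thin, and Pitz's criterion follows.

\section{Jung's theorem holds for tame digraphs}\label{sec:tame}

\noindent Countable, solid and symmetric digraphs satisfy (T1) for all $X$ and $v$. A digraph is \emph{quasi-transitive} if for every path $uvw$ at least one of $uw$ and $wu$ is an edge. Such digraphs satisfy (T2), by the following standard argument (compare~\cite{BJH}). Let $v_0\dots v_k$ be a shortest $v_0$--$v_k$ path in $D-X$, with $k\ge2$. Then $v_{i+2}v_i$ is an edge for all $i\le k-2$. So $v_k$ can reach $v_0$ or $v_1$ in $D-X$, and $v_1v_2v_0$ is a path. Hence $v_k$ lies in the strong component of~$v_0$.

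\begin{mainresult}\label{thm:tame}
Let $D$ be tame and suppose that $r$ can reach every vertex of $U\subseteq V(D)$. Then some normal arborescence with root $r$ contains $U$ if and only if $U$ is a countable union of end-free sets.
\end{mainresult}

We prepare the proof with two lemmas that hold in all digraphs. The first is essentially known from~\cite{BR2,Reich}, and we include its short proof.

\begin{lemma}\label{lem:levels}
The levels of a normal arborescence $T\subseteq D$ are end-free.
\end{lemma}

\begin{proof}
Suppose that an end $\omega$ lies in the closure of the $n$th level. Then every $C(X,\omega)$ meets $T$. If $C(X,\omega)\cap V(T)$ had two minimal elements $v$ and $w$, then $C(X,\omega)$ would avoid $\dc v\cap\dc w$, contrary to Lemma~\ref{lem:sep}. So it has a least element $m(X)$. Put $X_0:=\emptyset$ and $X_{i+1}:=X_i\cup\{m(X_i)\}$. Then $m(X_0)<m(X_1)<\cdots$. Hence $m(X_{n+1})$ has height greater than $n$, and $C(X_{n+1},\omega)$ misses the $n$th level, a contradiction.
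\end{proof}

The second lemma is a form of finite adhesion for strong components, in the spirit of~\cite{BR2}.

\begin{lemma}\label{lem:adhesion}
If $U$ is a countable union of end-free sets, then there is a closure rule $f$ such that every countable $f$-closed set $M$ has the following properties.
\begin{enumerate}
\item For every $z\in U\setminus M$ there is a finite set $X\subseteq M$ such that the strong component of $D-X$ containing $z$ avoids $M$.
\item If $X\subseteq M$ is finite and $v\in M\setminus X$ can reach only countably many strong components in $D-X$, then $M$ meets all of these.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=\bigcup_kU_k$ with every $U_k$ end-free. Start with a closure rule whose closed sets reflect paths. For every finite $X$ and every $v\notin X$ add the following vertices to $f(X\cup\{v\})$. First, for each $k$, add one vertex of $U_k$ from the strong component of $v$ in $D-X$, if there is one. Second, if $v$ can reach only countably many strong components in $D-X$, add one vertex from each. The second addition ensures~(ii).

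Suppose that (i) fails for $z\in U_k\setminus M$. Write $M$ as the union of finite sets $X_0\subseteq X_1\subseteq\cdots$, and let $K_n$ be the strong component of $D-X_n$ containing $z$. Then $K_n$ meets both $M$ and $U_k$, so there is a vertex $u_n\in K_n\cap M\cap U_k$. As $K_{n+1}\subseteq K_n$ and $M$ reflects paths, $D[M]-X_n$ contains a $u_n$--$u_{n+1}$ path $P_n$ and a $u_{n+1}$--$u_n$ path $Q_n$. Every vertex lies on only finitely many of these paths. So $P_0P_1\dots$ is an infinite walk that visits each vertex finitely often, and it contains a ray~$R$.

Given a finite set $X\subseteq V(D)$, choose $m$ so large that $\bigcup_{n\ge m}(P_n\cup Q_n)$ avoids $X$. This digraph is strongly connected, and it contains $u_m$ and a tail of $R$. Thus $R$ is solid and its end lies in the closure of $U_k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
The forward implication follows from Lemma~\ref{lem:levels}. For the converse, let $f$ be as in Lemma~\ref{lem:adhesion} and take the layout from Lemma~\ref{lem:main}. Its arborescence $T$ is normal. Suppose that it misses some $z\in U$. As in the proof of Theorem~\ref{thm:shielded}, there is a rooted ray $R$ such that $z\in C_t$ for all $t\in R$ and $z\notin M:=\cl{V(R)}$. Choose a finite set $X\subseteq M$ such that the strong component $K$ of $D-X$ containing $z$ avoids~$M$.

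By Lemma~\ref{lem:main} there is a vertex $t\in R$ such that $C_t$ avoids $X$ and every exposed component of $(t,C_t)$ is a part of its splitting. Put $X':=X\cup(\dc t\setminus\{t\})$. Then $X'$ is a finite subset of $M$ that avoids $C_t$. Since $K$ avoids $M$, it is also a strong component of $D-X'$. The vertex $t$ can reach $K$ in $D-X'$, because $z\in C_t$. By Lemma~\ref{lem:adhesion}(ii), condition (T1) therefore fails for $X'$ and $t$. So (T2) holds for them.

We claim that $K$ is an exposed component of $(t,C_t)$. Let $L$ be any strong component of $D[C_t]-t$ that $z$ can reach in $D[C_t]-t$, and let $L'\supseteq L$ be the strong component of $D-X'$ containing it. If $t$ were in $L'$, then $z$ and $t$ could reach each other in $D-X'$, giving $t\in K\cap M$. So $t\notin L'$. Every vertex of $L'$ lies on a closed walk in $D-X'$ through a vertex of $L$, so $L'\subseteq C_t$ by Lemma~\ref{lem:layout}(i). Hence $L=L'$. Now $t$ can reach $L$ in $D-X'$, so by (T2) it sends an edge to $L$. Taking for $L$ the component of $z$, we also see that $K$ is a strong component of $D[C_t]-t$. This proves the claim.

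Thus $K$ is a part of the splitting of $(t,C_t)$. The part containing $z$ is $C_c$, where $c$ is the successor of $t$ on $R$. Hence $c\in C_c=K$, although $c\in M$. This contradiction completes the proof.
\end{proof}

When only (T1) is needed, as for solid or symmetric digraphs, the hypothesis of Theorem~\ref{thm:shielded} is exact too:

\begin{cor}
Suppose that \textup{(T1)} holds for all $X$ and $v$, and that $r$ can reach every vertex of $U$. Then some normal arborescence with root $r$ contains $U$ if and only if $U$ is shielded.
\end{cor}

\begin{proof}
The backward implication is Theorem~\ref{thm:shielded}. If $U$ lies in a normal arborescence, then Lemma~\ref{lem:levels} allows us to choose $f$ as in Lemma~\ref{lem:adhesion}. Given a countable $f$-closed set $M$ and $z\in U\setminus M$, take $X$ from part (i) of that lemma. By part (ii), no vertex of $M\setminus X$ can reach $z$ in $D-X$. So $f$ witnesses that $U$ is shielded.
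\end{proof}

\section{Jung's theorem fails in general}\label{sec:no}

\noindent The freedom to choose splittings can also be an obstacle. In our first example, each of the possible choices loses a different vertex.

\begin{mainresult}\label{thm:no}
\leavevmode
\begin{enumerate}
\item There is a strongly connected digraph with vertices $r$ and $z$ that has a normal arborescence with root $r$ missing only $z$, and a normal spanning arborescence with root $z$, but no normal spanning arborescence with root~$r$.
\item The transitive tournament on $\omega_1$ has a spanning subdigraph in which $0$ can reach every vertex and no three vertices are independent, but which has no normal spanning arborescence.
\end{enumerate}
\end{mainresult}

\begin{proof}
(i) Let $D$ have the vertices $r_n$ and $a_n^i$ for $n\in\N$ and $i\in\{0,1\}$, and a vertex $z_x$ for every $x\colon\N\to\{0,1\}$. Its edges are
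\[
r_na_n^i,\qquad a_n^ir_{n+1},\qquad a_n^{x(n)}z_x,\qquad z_xr_0
\]
for all $n$, $i$ and $x$. Then $D$ is strongly connected. Let $r:=r_0$, and let $z$ be the vertex $z_x$ for which $x$ is constantly~$0$.

Suppose that $D$ has a normal spanning arborescence with root $r$. For every $n$, both $a_n^0$ and $a_n^1$ are children of $r_n$, their only in-neighbour. One of them is the parent of $r_{n+1}$; denote it by $b_n$ and the other by $c_n$. Define $x$ by $c_n=a_n^{x(n)}$. Then the parent of $z_x$ is $c_m$ for some $m$. The edge $c_mr_{m+1}$ leads from $\uc{c_m}$ to $\uc{b_m}$, and the edge $c_{m+1}z_x$ leads from $\uc{b_m}$ to $\uc{c_m}$. So the normal assistant contains the cycle $c_mb_mc_m$, a contradiction.

Next let $T$ consist of all the edges $r_na_n^i$ and $a_n^1r_{n+1}$ and, for every $z_x\ne z$, the edge $a_m^1z_x$ where $m$ is least with $x(m)=1$. This is an arborescence with root $r$ that misses only $z$. We check the condition of Lemma~\ref{lem:local}. The children of $r_n$ are $a_n^1$ and the leaf $a_n^0$, and every $T$-path that ends in $a_n^0$ starts at $r_n$. The children of $a_n^1$ are $r_{n+1}$ and some leaves $z_x$, and every $T$-path that starts at such a leaf ends in $r_0$. No other vertex has children. So $T$ is normal. Adding the edge $zr_0$ to $T$ gives a spanning arborescence with root $z$, which is normal for the same reasons.

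(ii) Fix a set $S$ of countable limit ordinals such that both $S$ and $\omega_1\setminus S$ are stationary. Write each $\alpha<\omega_1$ as $\delta+n$, with $\delta$ zero or a limit and $n\in\N$. Colour $\alpha$ with the parity of $n$ if $\delta\in S$, and with the parity of $n+1$ otherwise. Both colour classes are stationary, and $\alpha$ and $\alpha+1$ always have different colours. For $\alpha<\beta$, let $\alpha\beta$ be an edge of $D$ if $\alpha$ and $\beta$ have the same colour or $\beta=\alpha+1$. Then no three vertices are independent. Moreover, every $\alpha$ can reach every $\beta>\alpha$, either directly or via~$\alpha+1$.

Suppose that $D$ has a normal spanning arborescence $T$. Its root is $0$. We view $T$ as a layout with $C_t=\uc t$. If $t<\gamma<\beta$ as ordinals and $\beta\in\uc t$, then some path from $t$ to $\beta$ passes through $\gamma$. This path avoids $\dc t\setminus\{t\}$, which consists of ordinals less than $t$. So $\gamma\in\uc t$ by Lemma~\ref{lem:layout}(i). Hence every $\uc t$ is an interval of $\omega_1$ with least element~$t$.

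There is a vertex $t$ such that $\uc t$ is unbounded but $\uc c$ is bounded for all children $c$ of $t$. Otherwise $T$ would have a ray $t_0t_1\dots$ with $\uc{t_n}=[t_n,\omega_1)$ for all $n$, and the vertex $\sup_nt_n$ would have infinite height.

Let $N$ be the set of children of this vertex $t$. The countable intervals $\uc c$ with $c\in N$ partition $(t,\omega_1)$, so $N$ is unbounded. It is also closed. Indeed, let $\delta$ be a limit of elements of $N$, say $\delta\in\uc c$ with $c\in N$. If $c<\delta$, then the interval $\uc c$ contains a second element of $N$, which is impossible. So $\delta=c\in N$. As both colour classes are stationary, $N$ contains some $\beta>t+1$ whose colour differs from that of $t$. But then $t\beta$ is not an edge of $D$, a contradiction.
\end{proof}

In the digraph from (i), both $V(D)\setminus\{z\}$ and $\{z\}$ lie in normal arborescences with root $r$; for the latter take any $r$--$z$ path. Their union does not. So no choice of `dispersed' sets turns the theorem of B\"urger and Melcher into an equivalence. Even for $U=V(D)$, an exact condition would have to depend on the root, although the digraph is strongly connected.

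Leaving the root unspecified does not help. Delete all the edges $z_xr_0$ from this digraph. The resulting acyclic digraph $D^-$ has only $r$ as a possible root. By the same proof, $D^--z$ has a normal spanning arborescence and $D^-$ has none. So an exact condition must be sensitive to the addition of a single sink. The digraph $D^-$ also shows that Halin's theorem has no literal directed version. Each of its vertices has in-degree at most $2$ or out-degree $0$, so it does not even contain a subdivision of the transitive tournament on five vertices.

Finally, the digraph from (ii) is acyclic, so its vertex set is end-free. As it has only $\aleph_1$ vertices, the bound in (T1) is best possible. And since the transitive tournament on $\omega_1$ has a normal spanning arborescence, the star at $0$, having one is not inherited by spanning subdigraphs in which the root still reaches every vertex.

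\end{document}
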